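\documentclass[12pt,reqno]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short road to restricted isometry]{A short road from flat restricted orthogonality to restricted isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flat restricted orthogonality is a combinatorial test that certifies the restricted isometry property (RIP).
Bandeira, Fickus, Mixon and Wong showed that an $M\times N$ Gaussian matrix passes this test, and is consequently RIP of order $2K$, once $M$ is on the order of $K\log^2K\log N$.
We give a short, self-contained proof of their theorem with its original constants, including the deterministic implication on which it rests.
In place of a multiscale decomposition, we twice use the fact that the $k$th largest entry of a vector is at most the average of the $k$ largest.
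This also lowers the constant in the implication from $75$ to $9$.
The probabilistic half needs only Markov's inequality and a union bound, and it gives a failure probability of at most $3N^{1-2K}$.
\end{abstract}

\maketitle

\section{Introduction}

Call a vector $K$\emph{-sparse} if it has no more than $K$ nonzero entries.
In compressed sensing, one tries to recover such a vector $x$ from a noisy copy of $\Phi x$, where the $M\times N$ matrix $\Phi=[\varphi_1\cdots\varphi_N]$ has far fewer rows than columns.
The standard guarantees ask that $\Phi$ nearly preserve the lengths of sparse vectors:

\begin{defn}
The \emph{restricted isometry constant} $\delta_K$ of $\Phi$ is the maximum of $|\|\Phi x\|^2-1|$ over all $K$-sparse unit vectors $x$.
When $\delta_K\leq\delta$, we say $\Phi$ has the \emph{$(K,\delta)$-restricted isometry property (RIP)}.
\end{defn}

For example, $\delta_1=\max_n|\|\varphi_n\|^2-1|$ measures how far the columns are from having unit norm.
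If $\delta_{2K}<\sqrt2-1$, then $\ell_1$-minimization stably recovers every $K$-sparse vector~\cite{Candes:08}.
A covering argument shows that random matrices meet this condition with $M$ on the order of $K\log(N/K)$~\cite{BaraniukDDW:08}, but explicit constructions remain far behind.
The first one to support $K$ beyond the order of $\sqrt M$ is due to Bourgain et al.~\cite{BourgainDFKK:11}, who reduced RIP to a statement about sums of columns, now called \emph{flat restricted orthogonality}.

How much is lost in this reduction?
Bandeira, Fickus, Mixon and Wong~\cite{BandeiraFMW:13} showed that for Gaussian matrices, the loss is only logarithmic: with high probability, flat restricted orthogonality holds and certifies $(2K,\delta)$-RIP as soon as $M\geq33\cdot75^2\,\delta^{-2}K\log^2K\log N$.
This is their Theorem~14.
It depends on their Lemma~11 and Theorem~13, which convert flat restricted orthogonality into RIP for an arbitrary matrix.
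The purpose of this paper is to prove all three statements briefly and from the definitions.
We do not revisit the separate results of~\cite{BandeiraFMW:13} on the power method and on equiangular tight frames.

The next section reviews the earlier proofs and identifies the ideas we borrow from them.
Section~3 contains the deterministic half of the argument, where the main simplification occurs: the appendix of~\cite{BandeiraFMW:13} is replaced by a sorting lemma and one chain of inequalities.
In Section~4, we deduce the Gaussian result, which is Theorem~\ref{thm.main} below.
None of the proofs relies on a cited result.
Throughout, $K,N\geq2$ are integers, logarithms are natural, and deterministic matrices and vectors may be complex.

\section{Earlier techniques}

We start with the two conditions to be compared.
The first comes from~\cite{CandesT:05}, and the second from~\cite{BourgainDFKK:11}, where it is called flat RIP.

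\begin{defn}
The \emph{restricted orthogonality constant} $\theta_K$ of $\Phi$ is the maximum of $|\langle\Phi x,\Phi y\rangle|$ over all disjointly supported $K$-sparse unit vectors $x$ and $y$.
\end{defn}

\begin{defn}
A vector is \emph{flat} if it equals $|\mathcal{I}|^{-1/2}\chi_\mathcal{I}$, where $\chi_\mathcal{I}$ is the indicator of a nonempty index set $\mathcal{I}$.
We say $\Phi$ has \emph{$(K,\hat\theta)$-flat restricted orthogonality (FRO)} if $|\langle\Phi u,\Phi v\rangle|\leq\hat\theta$ for all disjointly supported $K$-sparse flat vectors $u$ and $v$.
\end{defn}

Write $\Phi_\mathcal{I}$ for the submatrix of columns indexed by $\mathcal{I}$.
Then $\theta_K$ is the largest spectral norm of a block
\begin{equation}
\label{eq.block}
A=\Phi_\mathcal{J}^*\Phi_\mathcal{I}^{},
\qquad
\mathcal{I}\cap\mathcal{J}=\emptyset,
\qquad
1\leq|\mathcal{I}|,|\mathcal{J}|\leq K,
\end{equation}
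whereas FRO says that $|\langle Au,v\rangle|\leq\hat\theta$ for every such block and all flat $u$ and $v$.
The task is therefore to estimate a spectral norm using only flat test vectors.

\subsection{Decomposing by scale}

Lemma~3 of~\cite{BourgainDFKK:11} accomplishes this for $K\geq2^{10}$, and the appendix of~\cite{BandeiraFMW:13} adapts the argument to get $\theta_K\leq75\,\hat\theta\log K$ for all $K\geq2$.
That proof first passes from coefficients in $\{0,1\}$ to coefficients in $[0,1]$ by convexity.
It then cuts both test vectors into dyadic pieces, truncates the resulting series, and optimizes the truncation level, with a separate check for $K\leq7$.
Later work quotes the result with this constant; see~\cite{BandeiraFMM:14}, for instance.

The same problem arises in graph theory as a converse to the expander mixing lemma.
Bollob\'as and Nikiforov~\cite{BollobasN:04} approximate an eigenvector by a vector that takes logarithmically many values, and Bilu and Linial~\cite{BiluL:06} also work scale by scale.
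Lev~\cite{Lev:15} proves a refinement whose logarithmic factor depends on a quantity he calls the height of the matrix.
His proof passes through five lemmas, which use a decomposition by scale to find a nearly extremal vector of controlled height, and then correlate such vectors with flat ones.
Recently, K\"ummerle and Mixon~\cite{KummerleM:26} recovered the passage from FRO to RIP, for unit-norm columns and up to a constant, by combining Lev's theorem with a random bisection.

\subsection{What we borrow}

From Lev we take the plan of flattening one test vector at a time.
Our observation is that for the present purpose, this plan needs no preparation of the test vectors.
It can be run with a bound that depends only on the dimension, and which therefore applies to every vector.

That bound, Lemma~\ref{lem.sort}, is the familiar comparison between the $\ell_2$ and weak-$\ell_2$ norms, and we claim no novelty for it.
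Related statements include Lemmas~2--5 of~\cite{Lev:15} and a version for real signed vectors in Section~2.2 of~\cite{HeHJL:23}, where polymatroids are used to get a better constant.
Our proof of Lemma~\ref{lem.bisect} is the averaging argument of~\cite{BandeiraFMW:13}, phrased probabilistically as in Lemma~2 of~\cite{KummerleM:26}.
Finally, Lemma~\ref{lem.tails} is a standard Chernoff computation of the kind found in~\cite{DasguptaG:03}.
It replaces the moment estimates, the Bernstein inequality and the Laurent--Massart inequality used in~\cite{BandeiraFMW:13}.

\section{Restricted isometry by sorting}

In this section, $\Phi$ is an arbitrary matrix, whose columns need not have unit norm.
Let $H_n:=1+\frac12+\cdots+\frac1n$ denote the $n$th harmonic number.

\begin{thm}[cf.\ Theorem 13 in \cite{BandeiraFMW:13}]
\label{thm.fro}
If $\Phi$ has $(K,\hat\theta)$-flat restricted orthogonality, then
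\begin{equation*}
\theta_K\leq4H_K\,\hat\theta\leq9\,\hat\theta\log K.
\end{equation*}
\end{thm}

The proof consists of two applications of the following lemma:

\begin{lem}
\label{lem.sort}
Every $a\in\mathbb{C}^n$ satisfies $\displaystyle\|a\|\leq2\sqrt{H_n}\,\max_{u\ \mathrm{flat}}|\langle a,u\rangle|$.
\end{lem}

\begin{proof}
Let $c$ be the maximum, and let $b$ be one of the four real vectors $\pm\operatorname{Re}a$, $\pm\operatorname{Im}a$.
Any $k$ entries of $b$ sum to at most $c\sqrt k$, and so the $k$th largest entry is at most $c/\sqrt k$.
Hence the squares of the positive entries of $b$ sum to at most $c^2H_n$.
Adding over the four choices of $b$ gives $\|a\|^2\leq4c^2H_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fro}]
Take a block $A$ as in \eqref{eq.block} and a unit vector $x$, and put $L:=2\sqrt{H_K}$.
With $u$ and $v$ ranging over flat vectors, we apply Lemma~\ref{lem.sort}, Cauchy--Schwarz, Lemma~\ref{lem.sort} again, and then FRO:
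\begin{equation*}
\|Ax\|
\leq L\max_v|\langle x,A^*v\rangle|
\leq L\max_v\|A^*v\|
\leq L^2\max_{u,v}|\langle Au,v\rangle|
\leq 4H_K\,\hat\theta.
\end{equation*}
Thus $\theta_K\leq4H_K\hat\theta$.
Since $6<9\log2$, we also have $4H_K\leq6+4\log\frac K2\leq9\log K$.
\end{proof}

The factor $4H_K$ is optimal up to a constant, as an example in the Appendix shows.
To reach RIP, it remains to split a sparse vector into two halves:

\begin{lem}[Lemma 11 in \cite{BandeiraFMW:13}]
\label{lem.bisect}
Every matrix satisfies $\delta_{2K}\leq2\theta_K+\delta_1$.
\end{lem}

\begin{proof}
Given a $2K$-sparse unit vector $x$, map its support into $\{1,\ldots,2K\}$ by a uniformly random injection.
Write $x=y+z$, where $y$ keeps the entries sent to the first half and $z$ keeps those sent to the second.
For distinct $i$ and $j$ in the support, the probability that $i$ goes to $y$ and $j$ goes to $z$ is $p=\frac12\cdot\frac{K}{2K-1}\geq\frac14$.
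Separating the diagonal and off-diagonal terms of $\|\Phi x\|^2$ then gives
\begin{equation*}
\|\Phi x\|^2-1
=\sum_i|x_i|^2\big(\|\varphi_i\|^2-1\big)+\frac1p\,\mathbb{E}\langle\Phi y,\Phi z\rangle.
\end{equation*}
The sum has modulus at most $\delta_1$.
Also, $y$ and $z$ are disjointly supported and $K$-sparse with $\|y\|^2+\|z\|^2=1$, and so $|\langle\Phi y,\Phi z\rangle|\leq\theta_K\|y\|\|z\|\leq\theta_K/2$.
\end{proof}

Together, Theorem~\ref{thm.fro} and Lemma~\ref{lem.bisect} show that every matrix with $(K,\hat\theta)$-FRO satisfies
\begin{equation}
\label{eq.fro to rip}
\delta_{2K}\leq18\,\hat\theta\log K+\delta_1.
\end{equation}
The corresponding bound in~\cite{BandeiraFMW:13} has $150$ in place of $18$.

\section{Gaussian matrices with flat restricted orthogonality}

We can now prove the main result.
The original statement leaves the range of $\delta$ and the failure probability implicit, and its proof takes $\delta<\sqrt2-1$.
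We make both explicit.

\begin{thm}[cf.\ Theorem 14 in \cite{BandeiraFMW:13}]
\label{thm.main}
Put $C=75$ and $\alpha=0.01$, and fix $0<\delta\leq1$.
Let $\Phi$ be an $M\times N$ matrix of independent $\mathcal{N}(0,\frac1M)$ entries, where
\begin{equation*}
M\geq\frac{33C^2}{\delta^2}K\log^2K\log N.
\end{equation*}
With probability at least $1-3N^{1-2K}$, the matrix $\Phi$ has $(K,\frac{(1-\alpha)\delta}{2C\log K})$-flat restricted orthogonality and satisfies $\delta_1\leq\alpha\delta$.
Every matrix with these two properties is $(2K,\delta)$-RIP.
\end{thm}

We need one tail bound for each of the two properties:

\begin{lem}
\label{lem.tails}
Let $\Phi$ be an $M\times N$ matrix of independent $\mathcal{N}(0,\frac1M)$ entries.
If $u,v\in\mathbb{R}^N$ are orthonormal and $0<\varepsilon\leq0.01$, then
\begin{align*}
\mathrm{Pr}\Big[|\langle\Phi u,\Phi v\rangle|>\varepsilon\Big]&\leq2e^{-0.99M\varepsilon^2/2},\\
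\mathrm{Pr}\Big[\big|\|\Phi u\|^2-1\big|>\varepsilon\Big]&\leq2e^{-0.99M\varepsilon^2/4}.
\end{align*}
\end{lem}

\begin{proof}
The entries of $\sqrt M\Phi u$ and $\sqrt M\Phi v$ are $2M$ independent standard Gaussians.
Thus $\langle\Phi u,\Phi v\rangle$ and $\|\Phi u\|^2-1$ are averages of $M$ independent copies of $Z=XY$ and $Z=X^2-1$, respectively, where $X$ and $Y$ are independent standard Gaussians.
By Markov's inequality, the upper and lower tails at level $\varepsilon$ of such an average have probability at most $(e^{-s\varepsilon}\,\mathbb{E}e^{\pm sZ})^M$ for any $s>0$.
The Gaussian integrals $\mathbb{E}e^{tY}=e^{t^2/2}$ and $\mathbb{E}e^{tX^2/2}=(1-t)^{-1/2}$, the latter for $t<1$, give
\begin{align*}
\log\mathbb{E}e^{\pm\varepsilon XY}
&=-\frac12\log(1-\varepsilon^2)
\leq\frac{\varepsilon^2}{2(1-\varepsilon^2)}
\leq1.01\,\frac{\varepsilon^2}{2},\\
\log\mathbb{E}e^{\pm\varepsilon(X^2-1)/2}
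&=\frac12\sum_{k\geq2}\frac{(\pm\varepsilon)^k}{k}
\leq\frac{\varepsilon^2}{4}+\frac{\varepsilon^3}{6(1-\varepsilon)}
\leq1.01\,\frac{\varepsilon^2}{4}.
\end{align*}
Now take $s=\varepsilon$ in the first case and $s=\varepsilon/2$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Put $\hat\theta:=\frac{(1-\alpha)\delta}{2C\log K}$.
Since $2C\log K>100$, we have $\hat\theta\leq\alpha\delta\leq0.01$, and the hypothesis on $M$ gives
\begin{equation*}
0.99\,M\hat\theta^2\geq\frac{33\cdot0.99^3}{4}\,K\log N\geq8K\log N.
\end{equation*}
Apply Lemma~\ref{lem.tails} with $\varepsilon=\hat\theta$.
A given pair of disjointly supported flat vectors has $|\langle\Phi u,\Phi v\rangle|>\hat\theta$ with probability at most $2N^{-4K}$, and a given column has $|\|\varphi_n\|^2-1|>\hat\theta$ with probability at most $2N^{-2K}$.
There are at most $N^K$ flat $K$-sparse vectors, since the support of each can be listed as a $K$-tuple with repetitions allowed.
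Therefore, outside an event of probability at most
\begin{equation*}
N^{2K}\cdot2N^{-4K}+N\cdot2N^{-2K}\leq3N^{1-2K},
\end{equation*}
$\Phi$ has $(K,\hat\theta)$-FRO and $\delta_1\leq\hat\theta\leq\alpha\delta$.
Finally, for any matrix with $(K,\hat\theta)$-FRO and $\delta_1\leq\alpha\delta$, the bound \eqref{eq.fro to rip} gives $\delta_{2K}\leq\frac{9}{75}(1-\alpha)\delta+\alpha\delta\leq\delta$.
\end{proof}

The last line in fact gives $\delta_{2K}\leq0.13\,\delta$.
The proof also repairs a small slip in the arXiv version of~\cite{BandeiraFMW:13}.
There, the estimate of $\delta_1$ uses the inequality $2(\sqrt{t/M}+t/M)\leq4t/M$, which requires $t\geq M$, in a range where $t<M$.

As remarked in~\cite{BandeiraFMW:13}, the result has a counterpart for independent entries that are uniform on $\{\pm M^{-1/2}\}$, and the proof above covers this case with the same constants.
Here $\delta_1=0$, so only the first bound of Lemma~\ref{lem.tails} is needed, and only for disjointly supported $u$ and $v$.
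Corresponding entries $X'$ and $Y'$ of $\sqrt M\Phi u$ and $\sqrt M\Phi v$ are then independent.
Since $\cosh t\leq e^{t^2/2}$, each has moment generating function at most that of a standard Gaussian.
Replacing one factor at a time gives $\mathbb{E}e^{sX'Y'}\leq\mathbb{E}e^{sXY'}\leq\mathbb{E}e^{sXY}$ for $s=\pm\varepsilon$, and the rest is unchanged.

\section{Appendix}

Here we check that the logarithm in Theorem~\ref{thm.fro} cannot be removed; this is not needed for the proofs above.
The example is built from the matrix with entries $1/\sqrt{ij}$, which serves the same purpose in~\cite{BollobasN:04,Lev:15}.

Put $w:=(k^{-1/2})_{k=1}^K$ and $B:=ww^*/H_K$.
Since $B$ has spectral norm $1$, there is a matrix $\Phi$ with $2K$ columns such that
\begin{equation*}
\Phi^*\Phi=\left[\begin{array}{cc}\mathrm{I}_K&B\\B&\mathrm{I}_K\end{array}\right],
\end{equation*}
and this matrix has $\theta_K\geq1$.
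Given disjoint sets $\mathcal{I}$ and $\mathcal{J}$, let $\mathcal{I}_1,\mathcal{I}_2$ and $\mathcal{J}_1,\mathcal{J}_2$ be their intersections with the two halves of $\{1,\ldots,2K\}$.
Any $k$ entries of $w$ sum to at most $2\sqrt k$, and so
\begin{equation*}
|\langle\Phi\chi_\mathcal{I},\Phi\chi_\mathcal{J}\rangle|
\leq\frac{4}{H_K}\Big(\sqrt{|\mathcal{I}_1||\mathcal{J}_2|}+\sqrt{|\mathcal{I}_2||\mathcal{J}_1|}\Big)
\leq\frac{4}{H_K}\sqrt{|\mathcal{I}||\mathcal{J}|},
\end{equation*}
where the last step is Cauchy--Schwarz.
Thus $\Phi$ has $(K,\hat\theta)$-FRO with $\hat\theta=4/H_K$, while $\theta_K\geq\frac14H_K\hat\theta$.
The first bound of Theorem~\ref{thm.fro} is therefore within a factor of $16$ of optimal for every $K$.

\begin{thebibliography}{WW}

\bibitem{BandeiraFMM:14}
A.S.~Bandeira, M.~Fickus, D.G.~Mixon and J.~Moreira,
Derandomizing restricted isometries via the Legendre symbol,
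Available online: arXiv:1406.4089

\bibitem{BandeiraFMW:13}
A.S.~Bandeira, M.~Fickus, D.G.~Mixon and P.~Wong,
The road to deterministic matrices with the restricted isometry property,
J.~Fourier Anal.~Appl.~19 (2013) 1123--1149.
Available online: arXiv:1202.1234

\bibitem{BaraniukDDW:08}
R.~Baraniuk, M.~Davenport, R.~DeVore and M.~Wakin,
A simple proof of the restricted isometry property for random matrices,
Constr.~Approx.~28 (2008) 253--263.

\bibitem{BiluL:06}
Y.~Bilu and N.~Linial,
Lifts, discrepancy and nearly optimal spectral gap,
Combinatorica 26 (2006) 495--519.

\bibitem{BollobasN:04}
B.~Bollob\'as and V.~Nikiforov,
Graphs and Hermitian matrices: discrepancy and singular values,
Available online: arXiv:math/0404559

\bibitem{BourgainDFKK:11}
J.~Bourgain, S.~Dilworth, K.~Ford, S.~Konyagin and D.~Kutzarova,
Explicit constructions of RIP matrices and related problems,
Duke Math.~J.~159 (2011) 145--185.

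\bibitem{Candes:08}
E.J.~Cand\`es,
The restricted isometry property and its implications for compressed sensing,
C.~R.~Acad.~Sci.~Paris, Ser.~I 346 (2008) 589--592.

\bibitem{CandesT:05}
E.J.~Cand\`es and T.~Tao,
Decoding by linear programming,
IEEE Trans.~Inform.~Theory 51 (2005) 4203--4215.

\bibitem{DasguptaG:03}
S.~Dasgupta and A.~Gupta,
An elementary proof of a theorem of Johnson and Lindenstrauss,
Random Structures Algorithms 22 (2003) 60--65.

\bibitem{HeHJL:23}
S.~He, H.~Hu, B.~Jiang and Z.~Li,
Approximating tensor norms via sphere covering: Bridging the gap between primal and dual,
Available online: arXiv:2302.14219

\bibitem{KummerleM:26}
C.~K\"ummerle and D.G.~Mixon,
Explicit restricted isometries with $k=m^{2/3-o(1)}$,
Available online: arXiv:2611.14475

\bibitem{Lev:15}
V.F.~Lev,
Discrete norms of a matrix and the converse to the expander mixing lemma,
Available online: arXiv:1410.5968

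\end{thebibliography}
\end{document}
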